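\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Gc}{\mathcal G}
\newcommand{\AW}{\mathcal{AW}}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\bl}{\boldsymbol\ell}
\newcommand{\eps}{\varepsilon}
\newcommand{\cv}{\le_{\rm c}}
\newcommand{\cvd}{\le_{\rm cd}}

\title{\Large\bf Stability of supermartingale optimal transport\\ without moment assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deng, Guo and Norgilas showed that a one-period supermartingale coupling on $\R$ can be approximated in adapted Wasserstein distance when its marginals are approximated in $W_r$, $r\ge1$. We show that weak convergence of the marginals suffices, for any number of periods, and we determine exactly which laws arise as limits, even if the limiting marginals are not integrable. The limit set depends on one extra number per period, which records the first moment lost at $-\infty$. This gives a necessary and sufficient condition for stability of weak supermartingale optimal transport. The approximation holds in total variation when the marginals converge in total variation, and it extends to two-sided bounds on the conditional mean. We also find the optimal rate in the bounded Lipschitz metric under a moment bound of any positive order.
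\end{abstract}

\tableofcontents

\section{Introduction}

Martingale optimal transport \cite{BHP} computes model-independent price bounds by optimising over martingales with prescribed marginals. Its supermartingale version was developed by Nutz and Stebegg \cite{NS}. For integrable laws $\mu,\nu$ on $\R$, the admissible couplings $\pi=\mu(dx)\pi_x(dy)$ form the set
\[
\Pi_S(\mu,\nu):=\Big\{\pi\in\Pi(\mu,\nu):\ \int y\,\pi_x(dy)\le x\ \text{ for $\mu$-a.e. }x\Big\}.
\]
By Strassen's theorem \cite{Str}, this set is nonempty if and only if $\mu\cvd\nu$ (decreasing convex order), and it contains a martingale coupling if and only if $\mu\cv\nu$ (convex order). The weak supermartingale optimal transport (WSOT) problem with cost $C$ is
\[
V_S^C(\mu,\nu):=\inf_{\pi\in\Pi_S(\mu,\nu)}\int C(x,\pi_x)\,\mu(dx).
\]
We study how $\Pi_S$ and $V_S^C$ depend on the marginals.

\subsection{Main contribution}

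For martingales on the line, continuity of the value is due to Backhoff-Veraguas and Pammer \cite{BP} and to Wiesel \cite{Wie}. Beiglb\"ock, Jourdain, Margheriti and Pammer \cite{BJMP1,BJMP2} approximated arbitrary martingale couplings in adapted Wasserstein distance, and Jourdain and Pammer \cite{JP} allowed additional information at the initial date. In higher dimensions stability fails \cite{BJ}, even under convergence in total variation \cite{BHaP}. Mattesini and Wiesel \cite{MW} recover it, with rates, under density and non-degeneracy conditions.

The closest work is that of Deng, Guo and Norgilas. They prove in \cite[Theorem~2.1]{DGN} that if $\mu^k\cvd\nu^k$ and $(\mu^k,\nu^k)\to(\mu,\nu)$ in $W_r$, $r\ge1$, then every $\pi\in\Pi_S(\mu,\nu)$ is an $\AW_r$-limit of couplings $\pi^k\in\Pi_S(\mu^k,\nu^k)$. They deduce continuity of $V_S^C$.

All of these positive results require convergence of first moments. Without it, the limit of the feasible sets can change. Take
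\[
\mu^k=\mu=\tfrac12(\delta_{-1}+\delta_1),\qquad
\nu^k=(1-\tfrac1k)\mu+\tfrac1{2k}(\delta_{-2k}+\delta_{2k}).
\]
Then $\nu^k\to\mu$ in total variation and $\Pi_S(\mu,\mu)$ contains only the identity coupling. Yet the coupling $Y=-X$ is a limit of martingale couplings of $\mu^k$ and $\nu^k$, as Corollary~\ref{cor:super} shows. We describe this effect completely.

\begin{itemize}
\item Theorem~\ref{thm:main} identifies all limits of supermartingale laws whose marginals converge weakly, for any number of periods and with no integrability of the limit. Each limit is attained in the adapted weak topology. It is attained in $\AW_r$, or in total variation, if the marginals converge in $W_r$, or in total variation. This contains \cite[Theorem~2.1]{DGN}. The statements for weak and total variation convergence appear to be new for martingales as well.
\item Theorem~\ref{thm:value} computes the limit of the WSOT values for bounded continuous convex costs, and says exactly when it equals $V_S^C(\mu,\nu)$.
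\item Theorem~\ref{thm:two} extends the approximation theorem to constraints of the form $a_t(X_{t-1})\le\E[X_t\mid X_0,\dots,X_{t-1}]\le b_t(X_{t-1})$.
\item Theorem~\ref{thm:rate} gives a modulus of continuity that depends only on tightness, and the optimal rate in each moment class.
\end{itemize}

\paragraph{Organization of the paper.}
Section~\ref{sec:prel} fixes notation and Section~\ref{sec:main} states the results. Theorems~\ref{thm:main}, \ref{thm:two} and \ref{thm:rate} are proved in Sections~\ref{sec:proof}, \ref{sec:two} and \ref{sec:rate}. The appendix contains three auxiliary lemmas.

\subsection{Preliminaries}\label{sec:prel}

\paragraph{Measures and distances.}
Let $\Pc$ be the set of probability measures on $\R$ with the weak topology, and $\Pc_r$ the subset with finite $r$-th moment. We write $p(f)=\int f\,dp$, $\bar p=p(y)$ for the mean, $F_p$ for the distribution function and $P_p(z)=\int(z-y)^+p(dy)$ for the put function. Set $d(x,y):=1\wedge|x-y|$. The transport distance for $d$ metrises $\Pc$, and by Kantorovich duality it equals
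\[
W_0(p,q)=\sup\{q(f)-p(f):\ f:\R\to[0,1]\text{ is $1$-Lipschitz}\}.
\]
The transport distance for the discrete metric is $\|p-q\|:=\sup_A|p(A)-q(A)|$. Both distances are jointly convex. A \emph{kernel} is a $\Pc$-valued random variable $p$, and $\E p\in\Pc$ is its mean measure.

\paragraph{Paths and adapted Wasserstein distance.}
Fix $T\ge1$. For $\bmu=(\mu_0,\dots,\mu_T)$, let $\Pi(\bmu)$ be the set of laws $\pi$ of processes $(X_0,\dots,X_T)$ with $X_t\sim\mu_t$. Write $\pi_t$ for the conditional law of $X_t$ given $X_0,\dots,X_{t-1}$. If all $\mu_t\in\Pc_1$, we call $\bmu$ integrable and let $\Pi_S(\bmu)$ consist of those $\pi$ with $\bar\pi_t\le X_{t-1}$ a.s.\ for all $t$. Convergence of $\bmu^k$ is understood coordinatewise.

A coupling of $\pi$ and $\pi'$ is \emph{bicausal} if it is obtained by coupling the initial values and then, at each date, coupling $\pi_t$ with $\pi_t'$ as a measurable function of the two pasts. Minimising $\E\sum_t d(X_t,X'_t)$ over bicausal couplings defines $\AW_0(\pi,\pi')$, and minimising it over all couplings defines $W_0(\pi,\pi')$. For $r\ge1$, minimising $\E\sum_t|X_t-X'_t|^r$ over bicausal couplings defines $\AW_r(\pi,\pi')^r$.

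\paragraph{A weakly closed form of the constraint.}
For $x\in\R$ and $p\in\Pc$ define
\[
\Lambda(x,p):=\max\{p(y^+)-x^+,\ p(y^-)-x^-\}\in[0,\infty].
\]
This function is lower semicontinuous and satisfies Jensen's inequality in $p$. It is finite exactly when $p\in\Pc_1$, and then
\begin{equation}\label{eq:Lambda}
\Lambda(x,p)=p(y^-)-x^-+(\bar p-x)^+=p(y^+)-x^++(x-\bar p)^+.
\end{equation}
For arbitrary $\bmu$ and $\bl\in[0,\infty]^T$ put
\[
\Lc_t(\pi):=\E_\pi\Lambda(X_{t-1},\pi_t),\qquad
\Pi(\bmu;\bl):=\{\pi\in\Pi(\bmu):\ \Lc_t(\pi)\le\ell_t,\ 1\le t\le T\}.
\]
For $T=1$ we write $\Pi(\mu,\nu;\ell)$. By Jensen's inequality, $\Pi(\bmu;\bl)\ne\emptyset$ implies $\Pi(\mu_{t-1},\mu_t;\ell_t)\neq\emptyset$ for each $t$.

For $\mu,\nu\in\Pc_1$ let
\[
\ell_S(\mu,\nu):=\nu(y^-)-\mu(y^-).
\]
If $X\sim\mu$ and $\E p=\nu$, then \eqref{eq:Lambda} gives
\begin{equation}\label{eq:budget}
\E\Lambda(X,p)=\ell_S(\mu,\nu)+\E(\bar p-X)^+.
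\end{equation}
Hence, for integrable $\bmu$, we have $\Pi_S(\bmu)=\Pi(\bmu;\bl)$ with $\ell_t=\ell_S(\mu_{t-1},\mu_t)$.

\paragraph{The potential gap.}
The function $\phi_z(y):=(z-y)^+-y^-$ is $1$-Lipschitz and has oscillation $|z|$. For $\mu,\nu\in\Pc$ and $\ell<\infty$, the \emph{gap} of $(\mu,\nu,\ell)$ is
\[
D(z):=\ell+\nu(\phi_z)-\mu(\phi_z)=\ell+\int_0^z(F_\nu-F_\mu)(y)\,dy.
\]
It equals $P_\nu-P_\mu$ when $\ell=\ell_S(\mu,\nu)$. If $D'$ is the gap of $(\mu',\nu',\ell')$, then
\begin{equation}\label{eq:gapcont}
D(z)-D'(z)\le(1+|z|)\big(W_0(\mu,\mu')+W_0(\nu,\nu')+(\ell-\ell')^+\big).
\end{equation}
For $p\in\Pc_1$, denote by $D_{x,p}$ the gap of $(\delta_x,p,\Lambda(x,p))$. By \eqref{eq:Lambda},
\begin{equation}\label{eq:Dxp}
D_{x,p}(z)=\begin{cases}
\int(z-y)^+p(dy)+(\bar p-x)^+,&z\le x,\\
\int(y-z)^+p(dy)+(x-\bar p)^+,&z\ge x.
\end{cases}
\end{equation}
If $X\sim\mu$, $\E p=\nu$ and $\E\Lambda(X,p)\le\ell$, then $D\ge\E D_{X,p}\ge0$. The first inequality is an equality when $\E\Lambda(X,p)=\ell$. In particular, $D\ge0$ whenever $\Pi(\mu,\nu;\ell)\neq\emptyset$.

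\section{Main results}\label{sec:main}

\subsection{Approximation under weak convergence}

\begin{theorem}[Characterisation of all limits]\label{thm:main}
Let $\bmu^k\to\bmu$ weakly, and let $\bl^k\in[0,\infty)^T$ satisfy $\Pi(\bmu^k;\bl^k)\ne\emptyset$. For $\pi\in\Pi(\bmu)$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\Lc_t(\pi)\le\liminf_k\ell^k_t$ for $1\le t\le T$.
\item[(ii)] There are $\pi^k\in\Pi(\bmu^k;\bl^k)$ converging weakly to $\pi$.
\item[(iii)] There are $\pi^k\in\Pi(\bmu^k;\bl^k)$ with $\AW_0(\pi^k,\pi)\to0$.
\end{enumerate}
If $\bmu^k\to\bmu$ in $W_r$ for some $r\in[1,\infty)$, then $\AW_0$ can be replaced by $\AW_r$ in (iii). If $\bmu^k\to\bmu$ in total variation, it can be replaced by the total variation distance.
\end{theorem}

The theorem applies in particular to the sets $\Pi_S(\bmu^k)$. For an integrable limit it takes the following form.

\begin{corollary}[Supermartingales]\label{cor:super}
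Let $\bmu^k$ and $\bmu$ be integrable, with $\bmu^k\to\bmu$ weakly and $\Pi_S(\bmu^k)\ne\emptyset$. Then
\[
c_t:=\liminf_k\ell_S(\mu^k_{t-1},\mu^k_t)-\ell_S(\mu_{t-1},\mu_t)\in[0,\infty].
\]
A law $\pi\in\Pi(\bmu)$ is a weak limit, or equivalently an $\AW_0$-limit, of laws $\pi^k\in\Pi_S(\bmu^k)$ if and only if
\[
\E_\pi(\bar\pi_t-X_{t-1})^+\le c_t,\qquad 1\le t\le T.
\]
In particular, every $\pi\in\Pi_S(\bmu)$ is such a limit. The $\AW_r$ and total variation statements of Theorem~\ref{thm:main} apply.
\end{corollary}

\begin{proof}
By \eqref{eq:budget} and Theorem~\ref{thm:main}, we only need to show $c_t\ge0$. Since gaps of feasible data are nonnegative,
$\ell_S(\mu^k_{t-1},\mu^k_t)\ge\mu^k_{t-1}(\phi_z)-\mu^k_t(\phi_z)$.
Let $k\to\infty$ and then $z\to-\infty$. As $\phi_z(y)\to-y^-$ dominatedly, the right side tends to $\ell_S(\mu_{t-1},\mu_t)$.
\end{proof}

\begin{remark}[Scope]
The limit sets are one-sided versions of the $L^1$-relaxed martingale sets of Guo and Ob\l\'oj \cite{GO}. In the example of the introduction $c_1=1$, which is exactly the expected positive drift of $Y=-X$. If $\liminf_k\ell^k_t=\infty$ for all $t$, every element of $\Pi(\bmu)$ is a limit.

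The theorem does not extend to $r=\infty$. For $\mu=\frac12(\delta_{-1}+\delta_1)$ and $\nu^k=\frac12(\delta_{-1-1/k}+\delta_{1+1/k})$, every element of $\Pi_S(\mu,\nu^k)$ is a martingale and so charges $(1,-1-1/k)$. By \cite{BJ,BHaP}, the theorem does not extend to higher dimensions either.
\end{remark}

\subsection{Stability of the WSOT}

Call $C:\R\times\Pc\to\R$ \emph{admissible} if it is bounded, continuous, and convex in its second argument. Let $V^C(\mu,\nu;\ell)$ be the infimum of $\int C(x,\pi_x)\,\mu(dx)$ over $\Pi(\mu,\nu;\ell)$.

\begin{theorem}\label{thm:value}
Let $\mu^k\cvd\nu^k$ belong to $\Pc_1$ and converge weakly to $\mu,\nu\in\Pc$.
\begin{enumerate}
\item[(a)] If $\ell_S(\mu^k,\nu^k)\to\ell\in[0,\infty]$, then $V_S^C(\mu^k,\nu^k)\to V^C(\mu,\nu;\ell)$ for every admissible $C$, and weak accumulation points of minimisers are minimisers of the limit problem.
\item[(b)] Suppose $\mu,\nu\in\Pc_1$ and $\mu\cvd\nu$. Then $V_S^C(\mu^k,\nu^k)\to V_S^C(\mu,\nu)$ for every admissible $C$ if and only if
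\[
\ell_S(\mu^k,\nu^k)\to\ell_S(\mu,\nu)\qquad\text{or}\qquad\Pi_S(\mu,\nu)=\Pi(\mu,\nu).
\]
\end{enumerate}
\end{theorem}

For marginals on $[0,\infty)$ we have $\ell_S=0$, so weak convergence alone implies stability.

\begin{proof}
(a) If $\AW_0(\pi^k,\pi)\to0$, then $(X^k,\pi^k_{X^k})\to(X,\pi_X)$ in law, where $X^k\sim\mu^k$ and $X\sim\mu$. So Theorem~\ref{thm:main} gives $\limsup_k V_S^C(\mu^k,\nu^k)\le V^C(\mu,\nu;\ell)$.

Conversely, let $\pi^k\in\Pi_S(\mu^k,\nu^k)$. Kernels with tight mean measures are tight, so along a subsequence $(X^k,\pi^k_{X^k})$ converges in law to some $(X,p)$. Then $\pi^k$ converges weakly to the coupling $\pi$ with $\pi_X=\E[p\mid X]$, and $\pi\in\Pi(\mu,\nu;\ell)$ by Lemma~\ref{lem:lsc}. Jensen's inequality gives
\[
\E C(X,\pi_X)\le\E C(X,p)=\lim_k\E C(X^k,\pi^k_{X^k}).
\]
Both assertions follow.

(b) By Corollary~\ref{cor:super}, each subsequential limit $\ell$ of $\ell_S(\mu^k,\nu^k)$ is at least $\ell_S(\mu,\nu)$. Sufficiency therefore follows from (a).

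If both conditions fail, choose such a limit with $\ell>\ell_S(\mu,\nu)$. On a segment from a point of $\Pi_S(\mu,\nu)$ to a point of $\Pi(\mu,\nu)\setminus\Pi_S(\mu,\nu)$, the quantity $\int(\bar\pi_x-x)^+\mu(dx)$ varies continuously from zero to a positive value. So some $\pi\in\Pi(\mu,\nu;\ell)$ lies outside $\Pi_S(\mu,\nu)$, which is convex and weakly closed by Lemma~\ref{lem:lsc}. By Hahn--Banach there is $f\in C_b(\R^2)$ such that $C(x,p)=p(f(x,\cdot))$ satisfies $V^C(\mu,\nu;\ell)<V_S^C(\mu,\nu)$. Now apply (a) along the subsequence.
\end{proof}

\subsection{Two-sided constraints on the conditional mean}

Let $a_t\le b_t$ be continuous real functions of at most linear growth. For integrable $\bmu$, let $\Pi_{a,b}(\bmu)$ be the set of $\pi\in\Pi(\bmu)$ such that $a_t(X_{t-1})\le\bar\pi_t\le b_t(X_{t-1})$ a.s.\ for all $t$.

\begin{theorem}\label{thm:two}
Let $\bmu^k$ be integrable, with $\Pi_{a,b}(\bmu^k)\neq\emptyset$ and $\bmu^k\to\bmu$ weakly. Then $\pi\in\Pi(\bmu)$ is a weak limit, or equivalently an $\AW_0$-limit, of laws $\pi^k\in\Pi_{a,b}(\bmu^k)$ if and only if, for all $t$,
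\begin{equation}\label{eq:two}
\begin{aligned}
\E_\pi\Lambda(b_t(X_{t-1}),\pi_t)&\le\liminf_k\big[\mu^k_t(y^-)-\mu^k_{t-1}(b_t^-)\big],\\
\E_\pi\Lambda(a_t(X_{t-1}),\pi_t)&\le\liminf_k\big[\mu^k_t(y^+)-\mu^k_{t-1}(a_t^+)\big].
\end{aligned}
\end{equation}
If $\bmu$ is integrable, every $\pi\in\Pi_{a,b}(\bmu)$ satisfies \eqref{eq:two}. The $\AW_r$ and total variation statements of Theorem~\ref{thm:main} hold here too.
\end{theorem}

\subsection{Optimal rates}

For a finite nonempty set $Z\subset\R$, let $d_Z(y):=\min_{z\in Z}d(y,z)$ and $w(Z):=\sum_{z\in Z}(1+|z|)$. Define
\[
\Theta_\nu(\eps):=\inf_Z\big\{\nu(d_Z)+\eps\,w(Z)\big\}.
\]
This is nondecreasing in $\eps$ and at least $\eps$. As $\eps\downarrow0$ it tends to $\Theta_\nu(0)=0$, uniformly over tight families of measures.

\begin{theorem}\label{thm:rate}
Let $\bl,\bl'\in[0,\infty)^T$, assume $\Pi(\bmu';\bl')\ne\emptyset$, and set
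\[
\eps:=\sum_{t=0}^TW_0(\mu_t,\mu'_t)+\sum_{t=1}^T(\ell_t-\ell'_t)^+.
\]
For every $\pi\in\Pi(\bmu;\bl)$ there is $\pi'\in\Pi(\bmu';\bl')$ with
\begin{equation}\label{eq:rate}
W_0(\pi,\pi')\le9\cdot5^T\max_{1\le t\le T}\Theta_{\mu_t}(\eps).
\end{equation}
If $s>0$, $\mu_t(|y|^s)\le M$ for $1\le t\le T$, and $0<\eps\le\frac12$, then the right side is at most $C_{T,s,M}\,\rho_s(\eps)$, where
\[
\rho_s(\eps):=\begin{cases}
\eps^{s/(s+2)},&0<s<2,\\
\sqrt{\eps\log(1/\eps)},&s=2,\\
\sqrt\eps,&s>2.
\end{cases}
\]
For every $s>0$ the order $\rho_s$ is optimal, already for $T=1$, $M=1$ and martingale couplings on $[0,\infty)$.
\end{theorem}

For the sets $\Pi_S(\bmu)$ and $\Pi_S(\bmu')$ one has $\eps\le3\sum_tW_1(\mu_t,\mu'_t)$. For nonnegative supermartingales one has $\eps=\sum_tW_0(\mu_t,\mu'_t)$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first prove an estimate for finite martingales by linear programming. Every term in it is weakly continuous once $\ell$ is treated as a separate parameter, so it extends to arbitrary data by density. A localisation then handles total variation and the case $\ell=\infty$. Finally we iterate over the dates. The following notation is used throughout.

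\begin{center}
\begin{tabular}{ll}
\toprule
symbol & role\\
\midrule
$X,\ p$ & current value and given kernel, with $X\sim\mu$ and $\E p=\nu$\\
$X',\ p'$ & perturbed value and kernel to be built, with $X'\sim\mu'$ and $\E p'=\nu'$\\
$D,\ D'$ & gaps of $(\mu,\nu,\ell)$ and $(\mu',\nu',\ell')$\\
$\eta$ & $\sup_z\,(D(z)-D'(z))^+/(1+|z|)$\\
\bottomrule
\end{tabular}
\end{center}

\subsection{Finite martingales}

The next proof uses the regularity of dual optimisers for semiconvex costs, an idea of Beiglb\"ock, Lim and Ob\l\'oj \cite{BLO}, and the subtraction of a convex function from the dual potentials, as in \cite{BNT}. We need bounds that do not depend on the size of the supports, and we prove them directly.

\begin{lemma}\label{lem:finite}
Let the probability space be finite and let $\nu,\nu'$ be finitely supported in $I=[-L,L]$. Assume $\bar p=X$ and $\mu'\cv\nu'$. Take $D=P_\nu-P_\mu$ and $D'=P_{\nu'}-P_{\mu'}$, and assume $D'>0$ on $(-L,L)$. Then there is a kernel $p'$ with $\bar p'=X'$ and $\E p'=\nu'$ such that, for all finite nonempty $Z$,
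\[
\E W_0(p,p')\le5\,\E d(X,X')+6W_0(\nu,\nu')+4\nu(d_Z)+16\,\eta\,w(Z).
\]
\end{lemma}

\begin{proof}
Index the sample points of positive probability by $i$. The kernels $q$ with $\bar q=X'$ and $\E q=\nu'$ form a nonempty polytope $\mathcal K$. Let $p'$ minimise $\E W_0(p,q)$ over $\mathcal K$. By the minimax theorem, it suffices to bound $\min_{q\in\mathcal K}\E[q(f)-p(f)]$ for each family of $1$-Lipschitz functions $f_i:\R\to[0,1]$.

Let $g_i$ agree with $f_i$ on $Z$, be affine between consecutive points of $Z$, and be constant on the two remaining half-lines. Then $g_i$ is $1$-Lipschitz with values in $[0,1]$, and
\[
|f_i-g_i|\le2d_Z,\qquad|g_i''|\le\sigma:=2\sum_{z\in Z}\delta_z.
\]
Replacing $f$ by $g$ costs at most $2\nu(d_Z)+2\nu'(d_Z)\le4\nu(d_Z)+2W_0(\nu,\nu')$. So, with $q$ a minimiser of $\E q(g)$ over $\mathcal K$, it remains to prove
\begin{equation}\label{eq:goal}
\E[q(g)-p(g)]\le5\,\E d(X,X')+4W_0(\nu,\nu')+16\,\eta\,w(Z).
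\end{equation}

\emph{Step 1: the dual potential.}
Linear programming duality gives affine functions $h_i$ and a function $\psi$ on the support of $\nu'$ such that $h_i\le g_i+\psi$, with equality on the support of $q_i$. Each atom of $\nu'$ is charged by some $q_i$, so the formula
\[
\psi=\max_i(h_i-g_i)
\]
holds on the support of $\nu'$. Use it to extend $\psi$ to $I$. Write $F^c$ for the convex envelope on $I$ of a function $F$, and set
\[
\chi:=\psi^c,\qquad\Phi_i:=(g_i+\psi)^c.
\]
All these functions are continuous and piecewise affine. Since $\max_ih_i-1\le\psi\le\max_ih_i$, we have
\begin{equation}\label{eq:bounded}
0\le\psi-\chi\le1,\qquad0\le\Phi_i-\chi\le2.
\end{equation}

\emph{Step 2: Lipschitz bounds.}
Let $y<y'$ be points of differentiability of $\psi$. Let $i$ and $j$ attain the maximum at $y$ and $y'$, and let $s_i,s_j$ be the slopes of $h_i,h_j$. Then
\[
|\psi'(y)-s_i|\le1,\qquad|\psi'(y')-s_j|\le1,\qquad
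s_i-1\le\frac{\psi(y')-\psi(y)}{y'-y}\le s_j+1.
\]
Hence $\psi'(y)\le\psi'(y')+4$.

For a continuous piecewise affine $F$, the envelope $F^c$ has a constant slope $s$ on each component $(u,v)$ of $\{F>F^c\}$, and $F'(v-)\le s\le F'(u+)$. For $F=\psi$ this gives $|\psi'-s|\le4$ on $(u,v)$. Thus $\psi-\chi$ is $4$-Lipschitz.

Now take $F=g_i+\psi$, so that $F-\chi$ is $5$-Lipschitz. On $(u,v)$, convexity of $\chi$ gives
\[
s-5\le\chi'(u+)\le\chi'\le\chi'(v-)\le s+5.
\]
Outside these components $\Phi_i=F$. Thus $\Phi_i-\chi$ is $5$-Lipschitz.

\emph{Step 3: weighted curvature.}
The function $\psi+\sum_{z\in Z}|\cdot-z|$ is a maximum of convex functions, so $\kappa:=\psi''+\sigma\ge0$ on $(-L,L)$. At each of its kinks, $\chi$ touches $\psi$ from below. Hence $\chi''\le\kappa$.

Let $J_i=(u,v)$ be the interior of the convex hull of the support of $q_i$, and suppose it is nonempty. The function $G:=g_i+\psi-h_i$ is nonnegative and vanishes at $u$ and $v$. At these two points $\chi\le\psi\le h_i$, so $\chi\le h_i$ on $J_i$ by convexity. Then \eqref{eq:bounded} gives $G\le2$ on $J_i$. Since $G'(v-)\le0\le G'(u+)$, integration by parts yields
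\[
\int_{J_i}(1+|z|)\,G''(dz)\le-\int_u^v\operatorname{sgn}(z)\,G'(z)\,dz\le4\cdot\mathbf 1_{\{0\in J_i\}}.
\]
As $G''\ge\kappa-2\sigma$, it follows that
\[
\int_{J_i}(1+|z|)\,\kappa(dz)\le2\int_{J_i}(1+|z|)\,\sigma(dz)+4\cdot\mathbf 1_{\{0\in J_i\}}.
\]
The intervals $J_i$ cover $(-L,L)$, because $D'(z)=\E[P_q(z)-(z-X')^+]$ is positive there and the $i$-th term vanishes for $z\notin J_i$. A minimal subcover covers each point at most twice. Summing over it gives
\begin{equation}\label{eq:curv}
\int_{(-L,L)}(1+|z|)\,\chi''(dz)\le8w(Z)+8\le16\,w(Z).
\end{equation}

\emph{Step 4: comparison.}
We have $h_i\le\Phi_i\le g_i+\psi$ on $I$. Complementary slackness and Jensen's inequality give
\[
\E q(g)=\E h(X')-\nu'(\psi)\le\E\Phi(X')-\nu'(\psi),\qquad
\E p(g)\ge\E\Phi(X)-\nu(\psi).
\]
Since $\bar\mu=\bar\nu$, we have $(\nu-\mu)(\chi)=\int D\,d\chi''$, and likewise for the primed data. Therefore
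\[
\E[q(g)-p(g)]\le\E\big[(\Phi-\chi)(X')-(\Phi-\chi)(X)\big]+(\nu-\nu')(\psi-\chi)+\int(D-D')\,d\chi''.
\]
By \eqref{eq:bounded} and Step 2, the first two terms are at most $5\,\E d(X,X')$ and $4W_0(\nu,\nu')$. By \eqref{eq:curv}, the last is at most $16\,\eta\,w(Z)$. This proves \eqref{eq:goal}.
\end{proof}

\subsection{The one-step estimate}

\begin{proposition}\label{prop:one}
On any probability space, let $X\sim\mu$ and $X'\sim\mu'$, and let $p$ be a kernel with $\E p=\nu$ and $\E\Lambda(X,p)\le\ell<\infty$. Let $\ell'<\infty$ and $\Pi(\mu',\nu';\ell')\ne\emptyset$. Then there is a kernel $p'$ on the same space with $\E p'=\nu'$, $\E\Lambda(X',p')\le\ell'$ and
\begin{equation}\label{eq:one}
\E W_0(p,p')\le5\,\E d(X,X')+6W_0(\nu,\nu')+16\,\Theta_\nu(\eta).
\end{equation}
If $D\le D'$, one can choose $p'$ so that, in place of \eqref{eq:one},
\begin{equation}\label{eq:oneTV}
\E\|p-p'\|\le5\,\mathbb P(X\ne X')+6\|\nu-\nu'\|.
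\end{equation}
\end{proposition}

\begin{proof}
Pick $\pi'\in\Pi(\mu',\nu';\ell')$ and put $q=\pi'_{X'}$. Lemma~\ref{lem:dense} provides finite martingale pairs $(X_n,p_n)\to(X,p)$ and $(X'_n,q_n)\to(X',q)$, converging in probability, with
\[
\E\Lambda(X_n,p_n)\to\ell,\qquad\E\Lambda(X'_n,q_n)\to\ell'.
\]
Choose $L_n\ge1$ so that all their supports lie in $(-L_n,L_n)$. Mix $q_n$, with weight $1/(nL_n)$, with the law on $\{-L_n,L_n\}$ of mean $X'_n$. This preserves the stated convergences and makes the primed gap positive on $(-L_n,L_n)$.

Apply Lemma~\ref{lem:finite} on the finite $\sigma$-field generated by these variables, and call the result $p'_n$. Then $\E p'_n\to\nu'$, and \eqref{eq:budget} gives $\E\Lambda(X'_n,p'_n)=\E\Lambda(X'_n,q_n)\to\ell'$. The corresponding numbers $\eta_n$ converge to $\eta$ by \eqref{eq:gapcont}. Letting $n\to\infty$ for fixed $Z$ and then minimising over $Z$, we see that $\limsup_n\E W_0(p_n,p'_n)$ is at most the right side of \eqref{eq:one}.

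The kernels $p'_n$ are tight because their mean measures are. Along a subsequence, $(X,X',p,p'_n)$ converges in law to some $(X,X',p,p^*)$. By lower semicontinuity of $\Lambda$ and continuity of $W_0$, the kernel $p^*$ has all the required properties. By convexity, so does $p':=\E[p^*\mid X,X',p]$. This is a Borel function of $(X,X',p)$, so it can be defined on the original space.

Suppose now that $D\le D'$. Dilating the line and the numbers $\ell,\ell'$ by a factor $\lambda>0$ preserves this inequality and all the constraints. Let $W^\lambda$ be the transport distance for $1\wedge\lambda|x-y|$. Since $\Theta_\nu(0)=0$, the first part gives kernels $p'_\lambda$ satisfying the constraints and
\[
\E W^\lambda(p,p'_\lambda)\le5\,\mathbb P(X\ne X')+6\|\nu-\nu'\|.
\]
Let $\lambda\to\infty$ and repeat the compactness argument. As $W^\lambda$ increases with $\lambda$, the resulting $p'$ satisfies this bound for every fixed $\lambda$. Finally, $W^\lambda$ increases to the total variation distance, which gives \eqref{eq:oneTV}.
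\end{proof}

\subsection{Localisation}

\begin{lemma}\label{lem:local}
Let $X\sim\mu$, $\E p=\nu$ and $\E\Lambda(X,p)\le\ell\le\infty$. Let $(\mu^k,\nu^k,\ell^k)$ have gaps $D^k\ge0$, with $\ell^k\to\ell$. Assume that $\ell=\infty$, or that $\mu^k\to\mu$ and $\nu^k\to\nu$ in total variation. Then for each $\delta\in(0,1)$ there is a kernel $\tilde p$, a function of $(X,p)$ with barycentre $X$, such that
\[
\E\|p-\tilde p\|\le\delta,\qquad\E D_{X,\tilde p}\le D^k\ \text{ on $\R$ for all large }k.
\]
\end{lemma}

\begin{proof}
If $\ell<\infty$, let $N:=\{D=0\}$. If $\ell=\infty$, let $N:=\emptyset$ and first move the mass of $p$ outside a large compact interval to $0$. This changes $p$ arbitrarily little in expected total variation. In both cases we may then assume $p\in\Pc_1$ a.s.

Almost surely $D_{X,p}$ vanishes on $N$, by continuity and $D\ge\E D_{X,p}$. Put $u:=(\bar p-X)^+$ and $v:=(X-\bar p)^+$. Formula \eqref{eq:Dxp} shows that $p=\delta_X$ if $X\in N$. If $X$ lies in a component $(\alpha,\beta)$ of $\R\setminus N$, it shows that $p$ is carried by the closure of that component, that $u=0$ if $\alpha>-\infty$, and that $v=0$ if $\beta<\infty$.

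\emph{Step 1: truncation within components.}
Call a finite endpoint $e$ of $(\alpha,\beta)$ \emph{charged} if $\E[p(\{e\});\alpha<X<\beta]>0$. Choose increasing compact intervals $[\alpha_n,\beta_n]$, each containing the charged endpoints, whose union is $(\alpha,\beta)$ together with those endpoints. On $\{\alpha_n<X<\beta_n\}$ set
\[
q_n^-:=p|_{[\alpha_n,X)}+\frac{u}{X-\alpha_n}\,\delta_{\alpha_n},\qquad
q_n^+:=p|_{(X,\beta_n]}+\frac{v}{\beta_n-X}\,\delta_{\beta_n}.
\]
Almost surely these converge in total variation to $p|_{(-\infty,X)}$ and $p|_{(X,\infty)}$. Both moments $m_n^\pm:=\int|y-X|\,q_n^\pm(dy)$ converge to $D_{X,p}(X)$, which is positive unless $p=\delta_X$. With $0/0=0$, let
\[
\theta_n^\pm:=\frac{m_n^-\wedge m_n^+}{m_n^\pm\,\max\{1,\ q_n^-(\R)+q_n^+(\R)\}}\le1.
\]
Let $p_n$ be $\theta_n^-q_n^-+\theta_n^+q_n^+$, completed to a probability measure by an atom at $X$. Enumerate the components, use this definition in the first $n$ of them, and put $p_n:=\delta_X$ in all other cases.

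Then $\bar p_n=X$ and $\|p_n-p\|\to0$ a.s. By \eqref{eq:Dxp}, $D_{X,p_n}\le D_{X,p}$. Moreover $D_{X,p_n}$ vanishes outside the union $K_n$ of the finitely many intervals used. For a large fixed $n$, the kernel
\[
\tilde p:=(1-\delta/2)\,p_n+(\delta/2)\,\delta_X
\]
satisfies $\E\|p-\tilde p\|\le\delta$. The function $\E D_{X,\tilde p}$ is bounded and vanishes outside $K_n$. When $\ell<\infty$, it is also at most $(1-\delta/2)D$.

\emph{Step 2: comparison of gaps.}
If $\ell=\infty$, the conclusion follows from $D^k\ge0$ and $D^k(z)\ge\ell^k-|z|$. If $\ell<\infty$, it suffices to prove $D^k\ge(1-\delta/2)D$ on each of the intervals $[\alpha_n,\beta_n]$ for large $k$. Away from charged endpoints this is clear, since $D$ is bounded away from zero there and $D^k\to D$ locally uniformly.

Suppose $\alpha$ is charged. For some $c>0$ and all $z>\alpha$ close to $\alpha$, \eqref{eq:Dxp} gives
\[
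D(z)\ge(z-\alpha)\,\E[p(\{\alpha\});\,z\le X<\beta]\ge c\,(z-\alpha).
\]
On the other hand, $D^k(\alpha)\ge0=D(\alpha)$ implies
\[
D^k(z)\ge D(z)-(z-\alpha)\big(\|\mu^k-\mu\|+\|\nu^k-\nu\|\big).
\]
Together these give the claim near $\alpha$. A charged right endpoint is symmetric.
\end{proof}

From now on, $\varrho$ is either $d$ or the discrete metric, and $W$ is the associated transport distance.

\begin{proposition}\label{prop:seq}
For each $k$, let $(X,p,X^k)$ be defined on some probability space, with the law of $(X,p)$ independent of $k$. Let $\E p=\nu$, $X^k\sim\mu^k$, $\ell^k<\infty$ and $\Pi(\mu^k,\nu^k;\ell^k)\neq\emptyset$. Suppose that
\[
\E\varrho(X,X^k)\to0,\qquad W(\nu^k,\nu)\to0,\qquad\E\Lambda(X,p)\le\liminf_k\ell^k.
\]
Then there are kernels $p^k$ with $\E p^k=\nu^k$, $\E\Lambda(X^k,p^k)\le\ell^k$ and $\E W(p,p^k)\to0$.
\end{proposition}

\begin{proof}
Let $e_k$ be the infimum of $\E W(p,p^k)$ over kernels satisfying the two constraints. To prove $e_k\to0$ we may pass to subsequences, so assume $\ell^k\to\ell\in[0,\infty]$. If $\varrho=d$ and $\ell<\infty$, the claim follows from \eqref{eq:one} and \eqref{eq:gapcont}.

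Otherwise take $\tilde p$ from Lemma~\ref{lem:local}. The gap of $(\mu,\E\tilde p,\E\Lambda(X,\tilde p))$ is $\E D_{X,\tilde p}$, which is at most $D^k$ for large $k$. Proposition~\ref{prop:one}, applied to $\tilde p$ with $\eta=0$, gives
\[
e_k\le\delta+5\,\E\varrho(X,X^k)+6\big(\delta+W(\nu,\nu^k)\big).
\]
Let $k\to\infty$ and then $\delta\downarrow0$.
\end{proof}

\subsection{Induction over the dates}\label{sec:induction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (iii) implies (ii), and (ii) implies (i) by Lemma~\ref{lem:lsc}. Assume (i), and suppose that the marginals converge in $W$. We construct $\pi^k$ together with bicausal couplings under which $\E\varrho(X_t,X^k_t)\to0$ for each $t$. At date $0$, use an optimal coupling of $\mu_0$ and $\mu^k_0$.

Suppose $\mathbf X=(X_0,\dots,X_{t-1})$ and $\mathbf X^k=(X^k_0,\dots,X^k_{t-1})$ have been coupled. Apply Proposition~\ref{prop:seq} to $X_{t-1}$, $p=\pi_t(\mathbf X)$ and $X^k_{t-1}$, with target $\mu^k_t$ and bound $\ell^k_t$. Define
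\[
\pi^k_t(\mathbf X^k):=\E[p^k\mid\mathbf X^k].
\]
This kernel has mean measure $\mu^k_t$, and $\Lc_t(\pi^k)\le\ell^k_t$ by Jensen's inequality. Let $\tilde{\mathbf X}$ be a conditionally independent copy of $\mathbf X$ given $\mathbf X^k$. Convexity gives
\[
\E W\big(\pi_t(\mathbf X),\pi^k_t(\mathbf X^k)\big)\le\E W\big(\pi_t(\mathbf X),\pi_t(\tilde{\mathbf X})\big)+\E W(p,p^k).
\]
For the discrete metric, the first term on the right is at most $2\,\mathbb P(\mathbf X\ne\mathbf X^k)\to0$. For $\varrho=d$, the vectors $\mathbf X$ and $\tilde{\mathbf X}$ have the same fixed law, and their difference tends to zero in probability. The first term then tends to zero by Lusin's theorem (compare \cite{Eder}). Measurably chosen optimal couplings of $\pi_t(\mathbf X)$ and $\pi^k_t(\mathbf X^k)$ complete the induction step.

This proves (iii) and the total variation statement. If the marginals converge in $W_r$, the variables $|X_t-X^k_t|^r$ are uniformly integrable and tend to zero in probability. Hence $\AW_r(\pi^k,\pi)\to0$.
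\end{proof}

\section{Proof of Theorem~\ref{thm:two}: two-sided constraints}\label{sec:two}

By \eqref{eq:Lambda}, each $\pi^k\in\Pi_{a,b}(\bmu^k)$ satisfies
\[
\E_{\pi^k}\Lambda(b_t(X_{t-1}),\pi^k_t)=\mu^k_t(y^-)-\mu^k_{t-1}(b_t^-),
\]
and the analogous identity for $a_t$. So \eqref{eq:two} is necessary, by Lemma~\ref{lem:lsc}. If $\bmu$ is integrable and $\pi\in\Pi_{a,b}(\bmu)$, the same identities hold for $\pi$. The first line of \eqref{eq:two} is then the inequality $c_1\ge0$ of Corollary~\ref{cor:super} for the pairs $((b_t)_\#\mu^k_{t-1},\mu^k_t)$. The second line follows by reflection.

For sufficiency we repeat the induction of Section~\ref{sec:induction}. Conditioning on $\mathbf X^k$ preserves the bounds on the barycentre. So, with $p=\pi_t(\mathbf X)$, $A:=a_t(X^k_{t-1})$ and $B:=b_t(X^k_{t-1})$, we only need kernels $p^k$ such that
\begin{equation}\label{eq:want}
\E p^k=\mu^k_t,\qquad A\le\bar p^k\le B,\qquad\E W(p,p^k)\to0.
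\end{equation}

Apply Proposition~\ref{prop:seq} to $(b_t(X_{t-1}),p,B)$ and to $(a_t(X_{t-1}),p,A)$, with the brackets in \eqref{eq:two} as the bounds $\ell^k$. Its hypotheses follow from \eqref{eq:two}, continuity of $a_t,b_t$, and $\Pi_{a,b}(\bmu^k)\ne\emptyset$. We obtain kernels $p^{1},p^{2}$, depending on $k$, with mean measure $\mu^k_t$ and $\E W(p,p^j)\to0$. By \eqref{eq:Lambda}, $\bar p^1\le B$ and $\bar p^2\ge A$.

Let $\Gc$ be the $\sigma$-field of the present space. On an extension, take $Y,Y^1,Y^2$ with conditional laws $p,p^1,p^2$ given $\Gc$ and with $\E\varrho(Y,Y^j)\to0$. Lemma~\ref{lem:link} yields $\hat Y$ between $Y^1$ and $Y^2$ such that $A\le\E[\hat Y\mid\Gc]\le B$ and the law $\hat\nu^k$ of $\hat Y$ satisfies $\hat\nu^k\cv\mu^k_t$. In particular $\E\varrho(Y,\hat Y)\to0$.

Since $\Lambda(y,\delta_y)=0$, Proposition~\ref{prop:seq} applies once more, to $(Y,\delta_Y,\hat Y)$ with $\ell^k=\ell_S(\hat\nu^k,\mu^k_t)$. It gives kernels $q^k$ with
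\[
\E q^k=\mu^k_t,\qquad\bar q^k\le\hat Y,\qquad\E W(\delta_Y,q^k)\to0.
\]
The expectations of $\bar q^k$ and $\hat Y$ agree, so $\bar q^k=\hat Y$. As $p=\E[\delta_Y\mid\Gc]$, the kernels $p^k:=\E[q^k\mid\Gc]$ satisfy \eqref{eq:want}. \qed

\section{Proof of Theorem~\ref{thm:rate}: optimal rates}\label{sec:rate}

\subsection{The upper bound}

Couple $X_0$ and $X'_0$ optimally. At date $t$, apply Proposition~\ref{prop:one} to $(X_{t-1},\pi_t,X'_{t-1})$. Then draw $(X_t,X'_t)$ from an optimal coupling of $\pi_t$ and the resulting kernel. By Jensen's inequality, the law $\pi'$ of $X'$ belongs to $\Pi(\bmu';\bl')$.

Put $\Theta:=\max_{t\ge1}\Theta_{\mu_t}(\eps)\ge\eps$ and $e_t:=\E d(X_t,X'_t)$. By \eqref{eq:gapcont} we have $\eta\le\eps$ at each date. Hence $e_0\le\Theta$ and $e_t\le5e_{t-1}+22\Theta$. This gives $e_t\le\frac{13}2\,5^t\,\Theta$, and summing proves \eqref{eq:rate}.

Fix $s>0$. The constants below depend only on $s$. For $h\in(0,1]$, let $J\ge0$ be the largest integer with $h2^{sJ}\le1$, and put $R:=2^J$. Divide $[0,1]$ evenly with mesh in $[h/2,h]$. For $0\le j\le J$, divide $[2^j,2^{j+1}]$ evenly with mesh in $[h2^{sj}/2,h2^{sj}]$. This defines a grid $0=z_0<\dots<z_n=2R$ that contains $R$ and has spacings at most $1$. Set
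\[
S(h):=\sum_{j=0}^J2^{j(2-s)}\asymp
\begin{cases}h^{1-2/s},&s<2,\\ \log(2/h),&s=2,\\ 1,&s>2.\end{cases}
\]
For $Z=\{\pm z_i\}$ we have $d_Z(y)\le h(1+|y|^s)$ on $\R$ and $w(Z)\le CS(h)/h$. Therefore
\[
\Theta_{\mu_t}(\eps)\le(1+M)h+C\eps S(h)/h.
\]
The choice $h=\rho_s(\eps)$ gives the stated rate.

\subsection{Optimality}

Use the same grid, and let $H(z):=\theta\min\{z,2R-z\}$ with $\theta>0$. For $0<i<n$, put mass
\[
\frac{H(z_i)}{|z_{i\pm1}-z_i|}\quad\text{at the point }(z_i,z_{i\pm1}).
\]
The sum of $H(z_i)$ over $z_i\in[2^j,2^{j+1})$ is of order $\theta2^{j(2-s)}/h$, and the sum over $[0,1)$ is at most $C\theta/h$. So the total mass and the $s$-th moments of both coordinates are at most $C\theta S(h)/h^2$. Take $\theta=ch^2/S(h)$, with $c$ small enough that these are at most $1$, and put the remaining mass at $(0,0)$.

The result is a martingale coupling $\pi$ of two laws $\mu,\nu$ on $[0,\infty)$. The mass of $\nu-\mu$ at a grid point is the jump in slope of $H$, extended by zero outside $[0,2R]$. Thus
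\[
\nu-\mu=\theta(\delta_0-2\delta_R+\delta_{2R}).
\]
Take $\bmu'=(\mu,\mu)$ and $\ell=\ell'=0$, so that $\eps=2\theta$. The only element $\pi'$ of $\Pi(\mu,\mu;0)=\Pi_S(\mu,\mu)$ is the identity coupling. Hence
\[
W_0(\pi,\pi')\ge\E_\pi d(X_0,X_1)=2\sum_iH(z_i)\ge c'\theta S(h)/h=cc'h.
\]
As $h\downarrow0$, we have $\eps\asymp h^2/S(h)\to0$ and $\rho_s(\eps)\asymp h$. \qed

\appendix
\section{Appendix}

\subsection{Lower semicontinuity}

\begin{lemma}\label{lem:lsc}
For continuous $b:\R\to\R$, the map $\pi\mapsto\E_\pi\Lambda(b(X_{t-1}),\pi_t)$ is weakly lower semicontinuous on the probability measures on $\R^{T+1}$.
\end{lemma}

\begin{proof}
Let $f_R^\pm(y):=y^\pm\wedge R$ and $\Lambda_R(x,p):=\max_\pm\{p(f_R^\pm)-f_R^\pm(x)\}$. Then $0\le\Lambda_R\le\Lambda$ and $\Lambda_R\to\Lambda$ as $R\to\infty$. By Fatou's lemma, our map is the supremum over $R$ of $\E_\pi\Lambda_R(b(X_{t-1}),\pi_t)$. With $\Delta^\pm:=f_R^\pm(X_t)-f_R^\pm(b(X_{t-1}))$, this expectation equals
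\[
\sup_\alpha\E_\pi\big[\alpha\Delta^++(1-\alpha)\Delta^-\big],
\]
where $\alpha$ ranges over continuous $[0,1]$-valued functions of $(X_0,\dots,X_{t-1})$. Each expectation in this supremum is weakly continuous in $\pi$.
\end{proof}

\subsection{Density of finite martingales}

A \emph{finite martingale pair} is a pair $(X,p)$ taking finitely many values, with $p$ finitely supported and $\bar p=X$. The next lemma stores the drift in small masses near infinity, in the spirit of F\"ollmer's exit measure \cite{Fol}.

\begin{lemma}\label{lem:dense}
If $\E\Lambda(X,p)\le\ell<\infty$, there are finite martingale pairs $(X_n,p_n)$ on the same space that converge to $(X,p)$ in probability and satisfy $\E\Lambda(X_n,p_n)\to\ell$.
\end{lemma}

\begin{proof}
Let $c:=\ell-\E\Lambda(X,p)\ge0$, and note that $p\in\Pc_1$ a.s. First replace $(X,p)$ by $(0,\delta_0)$ where $|X|+p(|y|)$ is large. Then approximate it in $L^1$ by simple random variables in the separable space $\R\times(\Pc_1,W_1)$, on which $\Lambda$ is Lipschitz. These operations change $(X,p)$ in probability, and $\E\Lambda(X,p)$, arbitrarily little. So we may assume that $(X,p)$ takes finitely many values and that $p$ is finitely supported, and aim for the limit $\E\Lambda(X,p)+c$.

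Put $u:=(\bar p-X)^++c$ and $v:=(X-\bar p)^++c$. For large $n$ set
\[
p_n:=\Big(1-\frac{u+v}n\Big)p+\frac un\,\delta_{-n}+\frac vn\,\delta_n,\qquad X_n:=\bar p_n.
\]
Then $p_n\to p$ and $X_n\to\bar p-u+v=X$. By \eqref{eq:Lambda},
\[
\Lambda(X_n,p_n)=p_n(y^-)-X_n^-\longrightarrow p(y^-)+u-X^-=\Lambda(X,p)+c.\qedhere
\]
\end{proof}

\subsection{Combining an upper and a lower constraint}

The following lemma is an analogue, for the convex order, of the linking property of Mendelsohn and Dulmage \cite{MD}.

\begin{lemma}\label{lem:link}
Let $A\le B$ be $\Gc$-measurable. Let $Y^1,Y^2$ have the same law $\nu\in\Pc_1$, with $\E[Y^1\mid\Gc]\le B$ and $\E[Y^2\mid\Gc]\ge A$. Then there is $\hat Y$ between $Y^1$ and $Y^2$ such that $A\le\E[\hat Y\mid\Gc]\le B$ and $\operatorname{Law}(\hat Y)\cv\nu$.
\end{lemma}

\begin{proof}
For $c\in[-\infty,\infty]$, let $Y(c)$ be the median of $Y^1,Y^2,c$. Define $m(c):=\E[Y(c)\mid\Gc]$ through a regular conditional law. The function $m$ is continuous and nondecreasing, with $m(-\infty)\le B$ and $m(\infty)\ge A$. So $\{c:A\le m(c)\le B\}$ is a nonempty interval $[\alpha,\beta]$ with $\Gc$-measurable endpoints, and
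\[
m(\beta)=B\wedge m(\infty)\ge\E[Y^1\mid\Gc],\qquad
m(\alpha)=A\vee m(-\infty)\le\E[Y^2\mid\Gc].
\]
For a constant $c$, let $\gamma$ be the median of $\alpha,\beta,c$, and put $\hat Y:=Y(\gamma)$. Then $A\le\E[\hat Y\mid\Gc]\le B$. By the intermediate value theorem we can choose $c\in[-\infty,\infty]$ with $\E\hat Y=\bar\nu$.

Let $z\le c$ be real. On $\{\gamma\ge z\}$ we have $\hat Y\ge Y^1\wedge z$, so $(z-\hat Y)^+\le(z-Y^1)^+$. On $\{\gamma<z\}$ we have $\gamma=\beta$ and $\hat Y\le Y^1\vee z$, so
\[
\E[\hat Y\mid\Gc]\ge\E[Y^1\mid\Gc],\qquad(\hat Y-z)^+\le(Y^1-z)^+.
\]
Since $(z-y)^+=(y-z)^++z-y$, both cases give $\E[(z-\hat Y)^+\mid\Gc]\le\E[(z-Y^1)^+\mid\Gc]$. Symmetrically, $\E(\hat Y-z)^+\le\E(Y^2-z)^+$ for $z\ge c$. Together with equality of the means, these inequalities give the convex order.
\end{proof}

\end{document}
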